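\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Fb}{\overline{\F}_p}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}
\numberwithin{equation}{section}
\title{On the multiplicative group generated by a line in a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime and let $\theta$ be an element of degree $m\ge 2$ over
$\F_p$. By work of Chung and Katz, the line $\theta+\F_p$ generates the
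group $\F_{p^m}^\times$ if $m<p^{1/2}+1$, which is the range where Weil's
bound is nontrivial. We prove that the line generates $\F_{p^m}^\times$
whenever $m\le p^{2/3-\epsilon}$ and $p$ is large in terms of $\epsilon$. In
particular, Chung's graphs are connected in this range. More generally, for
every polynomial $M$ of degree at most $p^{2/3-\epsilon}$, the unit group of
$\F_p[x]/(M)$ is generated by monic linear polynomials. Over fields of square
order, the analogous statement fails at the exponent $1/2$.
\end{abstract}

\section{Introduction}
Let $p$ be a prime, and let $\Fb$ be an algebraic closure of the field $\F_p$
of $p$ elements. For a monic polynomial $M\in\F_p[x]$ of degree $m\ge 1$ and
a subset $S\subseteq\F_p$, we put
\[G_M=(\F_p[x]/(M))^\times,\qquad
L_M(S)=\{x-c\mid c\in S,\ M(c)\neq 0\}\subseteq G_M.\]
If $M$ is the minimal polynomial of an element $\theta$ of degree $m\ge 2$,
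then $G_M$ can be identified with $\F_{p^m}^\times$, and $L_M(\F_p)$ with the
line $\theta+\F_p$. For every nontrivial character $\chi$ of
$\F_{p^m}^\times$, the Riemann hypothesis for curves gives
\begin{equation}\label{e.Katz}
\Bigl\lvert\sum_{a\in\F_p}\chi(\theta+a)\Bigr\rvert\le (m-1)p^{1/2},
\end{equation}
as shown by Katz \cite{Katz}.

Davenport \cite{Dav} proved that $\theta+\F_p$ contains a generator of
$\F_{p^m}^\times$ if $p$ is large in terms of $m$. Chung \cite{Chung} studied
the graphs on $\F_{p^m}^\times$ in which two vertices are joined when their
product, or their quotient, lies in $\theta+\F_p$. By \eqref{e.Katz}, the
line generates $\F_{p^m}^\times$ and these graphs are connected when
$m<p^{1/2}+1$. The question of how large $m$ can be for the line to generate
is discussed by Wan \cite{Wan}; see also \cite{LWWZ}. Some restriction is
necessary: if $p$ is odd and $\theta^p-\theta=1$, then $m=p$ and every
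element of the line has norm $1$. To our knowledge, generation has not been
established in any range $m\le p^{\gamma}$ with $\gamma>1/2$.

In this paper we obtain every exponent $\gamma<2/3$. We allow arbitrary
moduli $M$, and we show that a part of the line already suffices when $m$ is
smaller. It is convenient to work with a slightly stronger form of generation.

\begin{definition}\label{d.gen}
A nonempty subset $L$ of a finite abelian group $G$ \emph{strongly generates}
$G$ if the quotients $g/g'$, $g,g'\in L$, generate $G$. Equivalently, no
nontrivial character of $G$ is constant on $L$.
\end{definition}

\begin{theorem}\label{t.1}
For every $\epsilon>0$ there exists $p_0(\epsilon)$ with the following
property. If $p\ge p_0(\epsilon)$ and if $\theta$ has degree $m$ over $\F_p$,
where
\[2\le m\le p^{2/3-\epsilon},\]
then $\theta+\F_p$ strongly generates $\F_{p^m}^\times$.
\end{theorem}

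\begin{cor}\label{c.1}
Under the assumptions of Theorem \ref{t.1}, the graph on $\F_{p^m}^\times$
joining $\alpha$ and $\beta$ when $\alpha\beta\in\theta+\F_p$ is connected,
and the directed graph with an edge from $\alpha$ to $\beta$ when
$\beta/\alpha\in\theta+\F_p$ is strongly connected.
\end{cor}

We deduce Theorem \ref{t.1} from a statement in which $M$ is arbitrary and
$\F_p$ is replaced by a sumset $A+B=\{a+b\mid a\in A,\ b\in B\}$.

\begin{theorem}\label{t.2}
For every $\epsilon>0$ there exists $p_0(\epsilon)$ with the following
property. Let $p\ge p_0(\epsilon)$, let $M\in\F_p[x]$ be monic of degree
$m\ge 1$, and let $A,B\subseteq\F_p$ satisfy
\begin{equation}\label{e.AB}
\#A,\ \#B\ge mp^{1/3+\epsilon}.
\end{equation}
Then $L_M(A+B)$ strongly generates $G_M$.
\end{theorem}

\begin{cor}\label{c.2}
Let $p\ge p_0(\epsilon)$ and let $M\in\F_p[x]$ be monic of degree $m\ge1$. If
$m\le p^{2/3-\epsilon}$, then $L_M(\F_p)$ strongly generates $G_M$, so that a
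Dirichlet character modulo $M$ is determined by its values at monic linear
polynomials. The same holds for $L_M(I)$ if $I\subseteq\F_p$ consists of at
least $2mp^{1/3+\epsilon}+1$ consecutive residues.
\end{cor}

It is essential that the base field is prime. Indeed, let $q=r^2$ be odd and
let $M=x^r+x\in\F_q[x]$. The values of $M$ on $\F_q$ lie in $\F_r$, hence are
squares in $\F_q$. Thus the Jacobi symbol modulo $M$ is a nontrivial
character equal to $1$ on all monic linear polynomials prime to $M$, although
$\deg M=q^{1/2}$.

The proofs use Stepanov's method \cite{Step}. The closest earlier work is
that of Cochrane \cite{Coch}. Building on Hanson and Petridis \cite{HP}, he
proved the case $m=1$ of Theorem \ref{t.2} with $10p^{2/5}$ in place of
$p^{1/3+\epsilon}$. His argument studies the derivatives in $T$ of
$(T+u_1)^{-t}(T+u_2)^{-t}$ as functions of $(u_1,u_2)\in B^2$. We take
several ideas from it: the use of Taylor's formula to force a linear
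relation, the dimension bound coming from a differential equation, the
production of many relations from one, and interpolation in the index of a
power series. We replace the two factors by $k$ translates of a rational
function with many zeros and poles of arbitrary orders. The main new point is
a nonvanishing lemma for all $k$, uniform in the number of zeros and poles,
which we prove by induction in Section~\ref{s.2}. In Section~\ref{s.3} we
apply it to the values of polynomials on sumsets. In Section~\ref{s.4} we
represent characters of $G_M$ by such polynomials, prove the results above,
and give a limitation on the range of Corollary \ref{c.2}.

\section{A key lemma}\label{s.2}
We fix $0<\epsilon\le 1/6$, which is no loss of generality. We call an
integer \emph{remote} if its distance to $p\Z$ is at least $p^{3/4}$. Let
$\Theta\subset\Fb$ be a set of $n\ge 1$ elements and let
\[v(x)=\kappa\prod_{\theta\in\Theta}(x-\theta)^{\lambda_\theta},\qquad
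\kappa\in\Fb^\times,\quad \lambda_\theta\in\Z.\]
We call $\theta$ \emph{good} if $\lambda_\theta$ is remote. Let
$B\subseteq\F_p$. Throughout this section we assume
\begin{equation}\label{e.hyp}
\#\{\theta\in\Theta\mid\theta\text{ is not good}\}\le 8p^{-1/4}n,\qquad
\#B\ge np^{1/3+\epsilon}.
\end{equation}

Let $K=\Fb(T)$ and $\partial=\partial/\partial T$. For $k\ge 1$ and
indeterminates $u=(u_1,\dots,u_k)$, put
\[y_k=\prod_{j=1}^k v(T+u_j),\qquad
f_k=\prod_{j=1}^k\prod_{\theta\in\Theta}(T+u_j-\theta).\]
For positive integers $e$ and $R$, let $P_k(e)\subset K[u]$ be the space of
polynomials of degree $<e$ in each $u_j$, and let
\[V_k(e,R)=\sum_{0\le r<R}P_k(e)\,\partial^r y_k\subset K(u).\]
Substituting a point $z\in B^k$ for $u$ defines a $K$-linear map
$K[u,1/f_k]\to K$ that commutes with $\partial$. We refer to the resulting
map to $K^{B^k}$ as \emph{evaluation on $B^k$}. Finally, put
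\[N_k=\min\{p^{2/3-\epsilon},\ p^{1/3+k\epsilon/2}\}.\]

\begin{lemma}\label{l.key}
Let $k\ge 1$ and $C\ge 1$. If $p$ is sufficiently large in terms of
$\epsilon$, $k$ and $C$, then evaluation on $B^k$ is injective on $V_k(e,R)$
for all $e\le Cnp^{1/3}$ and $R\le CN_k$.
\end{lemma}

The symbols $O$ and $o$ below refer to $p\to\infty$. They may depend on
$\epsilon$, $k$ and $C$, but are uniform in all other data, including $n$.
We need four auxiliary lemmas. The first collects the formal properties of
$V_k(e,R)$; compare \cite[Sections 3.2, 3.4]{Coch}.

\begin{lemma}\label{l.formal}
Write $y=y_k$ and $f=f_k$.
\begin{itemize}
\item[(a)] The function $\psi_r=f^r\partial^ry/y$ lies in $\Fb[T,u]$. Its
degree is at most $knr$ in $T$ and at most $nr$ in each $u_j$.
\item[(b)] For $e>n$ we have $\dim_KV_k(e,R)\le e^k+knRe^{k-1}$.
\item[(c)] Let $e\le Cnp^{1/3}$ and $R\le Cp^{2/3}$, and let $F\in V_k(e,R)$
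and $Q\in P_k(e)$ be nonzero. If $p$ is large, then for at least $n/2$
elements $\theta\in\Theta$ the order of $F/Q$ along $T+u_1=\theta$ is at
distance at least $p^{3/4}/2$ from $p\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (a) is clear for $r\le 1$, and follows in general from
$\psi_{r+1}=f\partial\psi_r+(\psi_1-r\partial f)\psi_r$.

Let $r\ge 1$. Applying $\partial^{r-1}$ to $f\partial y=\psi_1y$, we get
$P_k(e-n)f\partial^ry\subseteq V_k(e,r)$. Thus $V_k(e,r+1)/V_k(e,r)$ has
dimension at most $e^k-(e-n)^k\le kne^{k-1}$, which gives (b).

By (a), $F=yF_0/f^R$, where $F_0\in K[u]$ has degree at most
$e+nR=O(np^{2/3})$ in $u_1$. Hence the number of $\theta$ for which $F_0$ or
$Q$ vanishes to order $>p^{7/10}$ along $T+u_1=\theta$ is $O(np^{-1/30})$.
For every other $\theta$, the order of $F/Q$ is
$\lambda_\theta+O(p^{7/10})$. Now (c) follows from \eqref{e.hyp}.
\end{proof}

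\begin{lemma}\label{l.det}
Let $W\subset K[u]$ be a $K$-vector space with a basis
$F_1,\dots,F_L\in\Fb[T,u]$, and assume that evaluation on $B^k$ is injective
on $W$. Let $X\subseteq\Fb$ and let $e,N\ge 1$. Suppose that for each
$\xi\in X$ there exists $\Phi_\xi\in\Fb[T,u]$ such that
\[\Phi_\xi(\xi,u)\neq 0,\qquad P_k(e)\Phi_\xi\subseteq W,\qquad
(T-\xi)^N\mid\Phi_\xi(T,z)\text{ for all }z\in B^k.\]
Then $e^kN\#X\le\sum_i\deg_TF_i$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_L\in B^k$ such that $\delta=\det(F_i(T,z_j))$ is nonzero.
We have $\deg\delta\le\sum_i\deg_TF_i$. The $\Fb[T]$-module
$\Lambda=W\cap\Fb[T,u]$ is free of rank $L$. The products of $\Phi_\xi$ with
the $e^k$ monomials of $P_k(e)$ remain linearly independent at $T=\xi$. They
therefore extend to a basis of $\Lambda$ over the local ring of $\Fb[T]$ at
$\xi$. The determinant of this basis at $z_1,\dots,z_L$ is divisible by
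$(T-\xi)^{e^kN}$, and it divides $\delta$ in the local ring. It remains to
count the zeros of $\delta$.
\end{proof}

We will construct the polynomials $\Phi_\xi$ by Taylor's formula: if
$g\in K$ is regular at $\xi$ and $N\le p$, then
\begin{equation}\label{e.Taylor}
\sum_{0\le i<N}\frac{(\xi-T)^i}{i!}\,\partial^ig\equiv g(\xi)
\pmod{(T-\xi)^N}.
\end{equation}

The next lemma is a local version of the interpolation argument of
\cite[Section 4.2]{Coch}. We write $(a)_r=a(a-1)\dotsm(a-r+1)$.

\begin{lemma}\label{l.local}
Let $E$ be a field of characteristic $p$, let $\alpha,\beta$ be remote
integers, and let $s,R$ be positive integers with $3s\le R\le p^{3/4}/2$. Let
$a_0,\dots,a_R\in E[[U,\tau]]$. Assume that
\[F=\sum_{r=0}^Ra_r\,\partial_U^r\bigl(U^\alpha(U+\tau)^\beta\bigr)
\in E((\tau))((U))\]
has order at least $\alpha-R+3s$ in $U$. Then $U^s$ divides $a_R(U,-U)$.
\end{lemma}

\begin{proof}
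Fix $0\le d<s$. Take the homogeneous part of $F$ of degree
$\alpha+\beta-R+d$ in $(U,\tau)$, and set $\tau=1$. The result is
\[F_d=\sum_{t+i\le d}a_{t,i}\,U^i\,
\partial_U^{R-t}\bigl(U^\alpha(1+U)^\beta\bigr)
=\sum_{j\ge0}\varphi_jU^{\alpha-R+j},\]
where $a_{t,i}$ is the coefficient of $U^i\tau^{d-t-i}$ in $a_{R-t}$. By
assumption, $\varphi_j=0$ for $j<3s$. Write $l=t+i$. For $d\le j<p$ we have
\[\varphi_j=\sum_{t+i\le d}a_{t,i}\binom{\beta}{j-l}(\alpha+j-l)_{R-t}
=\frac{(\beta)_{j-d}\,(\alpha+j-d)_{R-d}}{j!}\,\pi(j),\]
where
\[\pi(j)=\sum_{t+i\le d}a_{t,i}\,(j)_l\,(\beta-j+d)_{d-l}\,
(\alpha+j-l)_{d-l}\,(\alpha+j-R)_i\]
is a polynomial in $j$ of degree at most $2d$. Since $\alpha$ and $\beta$ are
remote, the factor in front of $\pi(j)$ is nonzero for $d\le j\le 3d$. Thus
$\pi$ has $2d+1$ distinct roots, so that $\pi=0$ and $\varphi_j=0$ for all
$j<p$.

On the other hand, $F_d=U^{\alpha-R}(1+U)^{\beta-R}H(U)$, where $H$ is a
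polynomial of degree at most $R+d<p$. It follows that $H=0$. Only the terms
with $t=0$ contribute to $H(-1)$, and we get
\[0=H(-1)=(-1)^R(\beta)_R\sum_{i\le d}(-1)^ia_{0,i}.\]
As $(\beta)_R\neq0$ in $E$, the coefficient of $U^d$ in $a_R(U,-U)$ vanishes.
\end{proof}

The last auxiliary lemma bounds the contact of a plane curve with horizontal
lines. An estimate of this kind is used by Lewko \cite{Lew}. It takes the
place of the Wronskian in \cite[Section 4.3]{Coch}.

\begin{lemma}\label{l.contact}
Let $E$ be a field containing $\Fb$, and let $G\in E[T,u_1]$ be nonzero, of
degree at most $\Delta$ in $T$ and at most $e$ in $u_1$. Let $s\ge1$, and let
$S$ be the set of $(\theta,b)\in\Theta\times B$ such that $(T+b-\theta)^s$
divides $G(T,b)$. Then
\[\#S\le en+\frac{\Delta\#B}{p}+\frac{2\Delta e+n(\Delta+e)+e\#B}{s}.\]
\end{lemma}

\begin{proof}
We may assume that $E$ is algebraically closed. We identify $(\theta,b)$ with
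the point $(\theta-b,b)$ of the plane. Write $G=\prod_HH^{\mu_H}$ up to a
constant, with distinct irreducible factors $H$ of bidegrees
$(\Delta_H,e_H)$.

Consider first the factors with $\partial H=0$. Those with $\Delta_H=0$ are
horizontal lines, and together they contain at most $en$ points of $S$. For
each of the others, $H(T,b)$ is a nonzero polynomial in $T^p$, hence has at
most $\Delta_H/p$ distinct roots. These factors therefore contain at most
$\Delta\#B/p$ points of $S$. Let $S'$ be the set of points of $S$ lying on no
factor with $\partial H=0$.

Now let $\partial H\neq0$. For $P=(\xi,b)\in S'$, let $\nu_H(P)$ be the order
of $H(T,b)$ at $T=\xi$. The curves $H=0$ and $\partial H=0$ have no common
component. Their intersection number at $P$ is at least $\nu_H(P)-1$, as one
sees by reducing modulo $u_1-b$. By B\'ezout's theorem on
$\PP^1\times\PP^1$, these intersection numbers add up to at most
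$2\Delta_He_H$. If $H$ is not one of the lines $T+u_1=\theta$, it meets each
of them in at most $\Delta_H+e_H$ points. If it is one of them, it contains
at most $\#B=e_H\#B$ points of $S'$. In both cases,
\[\sum_{P\in S'}\nu_H(P)\le 2\Delta_He_H+n(\Delta_H+e_H)+e_H\#B.\]
We multiply by $\mu_H$ and sum over $H$. Since $\sum_H\mu_H\nu_H(P)\ge s$ for
every $P\in S'$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.key}]
We use induction on $k$, for all $C$ simultaneously. For $k=1$ and
$F\in V_1(e,R)$, the function $f_1^RF/y_1$ is a polynomial in $u_1$ of degree
at most $e+nR=O(np^{1/3+\epsilon/2})$. This is less than $\#B$, so $F$
vanishes on $B$ only if $F=0$.

Let $k\ge 2$. We may assume $C\ge2$. Put
\[e=2\lceil Cnp^{1/3}\rceil,\quad R=2\lceil CN_k\rceil,\quad
s=\lceil N_{k-1}\rceil,\quad N=3s,\quad
\Delta=\lceil p^{\epsilon/4}nN_k\rceil.\]
It suffices to prove injectivity on $V_k(e/2,R/2)$. For large $p$ we have
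$3s\le R\le p^{3/4}/2$. Moreover,
\begin{equation}\label{e.sizes}
n=o(e),\qquad e=o(ns),\qquad nR=o(\Delta),\qquad \Delta=o(np),\qquad
\Delta=O(p^{3\epsilon/4}ns).
\end{equation}
We write $y=y_k$, $f=f_k$ and $u'=(u_2,\dots,u_k)$, and we let $\tilde y$ and
$\tilde f$ denote $y_{k-1}$ and $f_{k-1}$ in the variables $u'$.

\smallskip
\emph{Step 1: specializing $T$.} Call $\xi\in\Fb$ \emph{exceptional} if there
exist $q_l\in\Fb[u']$, of degree $<e$ in each variable, such that
\[\varphi=\sum_{0\le l<N}q_l(u')\,(\partial^l\tilde y)(\xi,u')\]
is nonzero in $\Fb(u')$, but vanishes at every $z\in B^{k-1}$ with
$\tilde f(\xi,z)\neq0$. We claim that the set $X$ of exceptional points
satisfies $\#X=o(\#B)$.

For $\xi\in X$, put
\[\Phi_\xi=\frac{\tilde f^{2N}}{\tilde y}\sum_{0\le l<N}\ \sum_{0\le i<N}
q_l\,\frac{(\xi-T)^i}{i!}\,\partial^{l+i}\tilde y.\]
This is a polynomial by Lemma \ref{l.formal}(a), and it is nonzero at $T=\xi$
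because $\varphi\neq 0$. Let $z\in B^{k-1}$. If $\tilde f(\xi,z)\neq0$, then
$(T-\xi)^N$ divides $\Phi_\xi(T,z)$ by \eqref{e.Taylor}. The same holds if
$\tilde f(\xi,z)=0$, since the term of index $(l,i)$ is divisible by
$(T-\xi)^i\tilde f^{2N-l-i}$. Moreover, $P_{k-1}(e)\Phi_\xi$ is contained in
\[W=(\tilde f^{2N}/\tilde y)\,V_{k-1}(2e,2N).\]
By the induction hypothesis, evaluation on $B^{k-1}$ is injective on $W$. By
Lemma \ref{l.formal}, $W$ has a basis consisting of $O(e^{k-1}p^{1/3})$
polynomials of degree at most $2knN$ in $T$. Lemma \ref{l.det} now gives
$\#X=O(np^{1/3})$, which proves the claim.

\smallskip
\emph{Step 2: leading coefficients.} Let $\mathcal{D}$ be the $\Fb$-vector
space of operators $D=\sum_{r<R}q_r\partial^r$ such that $Dy$ vanishes on
$B^k$, where $q_r\in\Fb[T,u]$ has degree $<\Delta$ in $T$ and $<e$ in each
$u_j$. We claim that the leading coefficient $q$ of every nonzero
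$D\in\mathcal{D}$ is divisible by $T+u_j-\theta'$ for all $j$ and all good
$\theta'$.

By symmetry we may take $j=2$. We compose $D$ on the left with a power of
$\partial$ so that its order is exactly $R$. This preserves $q$, the bounds
on the degrees of the coefficients, and the vanishing on $B^k$. Let $\theta$
be good and let $b\in B$ be such that $\xi=\theta-b$ is not exceptional. Set
$u_1=b$, and write $U=T-\xi$ and $\alpha=\lambda_\theta$. Then $y$ is the
product of $U^\alpha$, a unit of $\Fb[[U]]$, and $\tilde y$. Expand $Dy$ in
$\Fb(u')((U))$. Its order in $U$ is at least $\alpha-R$. For $l<N$, the
coefficient of $U^{\alpha-R+l}$ is a linear combination of the functions
$(\partial^i\tilde y)(\xi,u')$, $i\le l$, whose coefficients are polynomials
of degree $<e$ in each variable. This coefficient vanishes at every
$z\in B^{k-1}$ with $\tilde f(\xi,z)\neq0$. Since $\xi\notin X$, it is zero.
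Thus $Dy$ has order at least $\alpha-R+3s$ in $U$.

Put $E=\Fb(u_3,\dots,u_k)$, $\tau=u_2+\xi-\theta'$ and
$\beta=\lambda_{\theta'}$. Then $y=\eta\,U^\alpha(U+\tau)^\beta$, where
$\eta$ is a unit of $E[[U,\tau]]$. The operator $D\circ\eta$ has coefficients
in $E[[U,\tau]]$ and leading coefficient $q\eta$. The equation $\tau=-U$
means $u_2=\theta'-T$. Hence, by Lemma \ref{l.local}, the polynomial
\[G(T,u_1)=q(T,u_1,\theta'-T,u_3,\dots,u_k)\in E[T,u_1]\]
satisfies $(T+b-\theta)^s\mid G(T,b)$. By \eqref{e.hyp} and Step 1, this
holds for $(1-o(1))n\#B$ pairs $(\theta,b)$. The degree of $G$ is at most
$\Delta+e=O(\Delta)$ in $T$ and at most $e$ in $u_1$. If $G$ were nonzero,
Lemma \ref{l.contact} and \eqref{e.sizes} would bound the number of these
pairs by
\[O(n^2p^{1/3+3\epsilon/4})+o(n\#B)=o(n\#B).\]
Therefore $G=0$, as claimed.

\smallskip
\emph{Step 3: the kernel is small.} Let $\rho$ be the rank of evaluation on
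$V_k(e,R)$. There are $\rho$ points of $B^k$ such that an element of
$V_k(e,R)$ vanishing at these points vanishes on $B^k$. For an operator $D$
with the degree bounds of Step 2, the value of $f^RDy/y$ at each point is a
polynomial in $T$ of degree $<\Delta+knR$. Thus
\[\dim_{\Fb}\mathcal{D}\ge Re^k\Delta-\rho(\Delta+knR).\]
Let $n'=(1-o(1))n$ be the number of good elements of $\Theta$. Filtering
$\mathcal{D}$ by the order of the operator and using Step 2, we get
\[\dim_{\Fb}\mathcal{D}\le R(e-n')^k\Delta.\]
By \eqref{e.sizes}, it follows that
\[\rho\ge R\bigl(e^k-(e-n')^k\bigr)\frac{\Delta}{\Delta+knR}
=(1-o(1))knRe^{k-1}.\]
On the other hand, $e=o(nR)$, so Lemma \ref{l.formal}(b) gives
$\dim V_k(e,R)\le(1+o(1))knRe^{k-1}$. Hence the kernel of evaluation on
$V_k(e,R)$ has dimension $o(nRe^{k-1})$.

\smallskip
\emph{Step 4: one relation gives many.} Suppose that a nonzero
$F\in V_k(e/2,R/2)$ vanishes on $B^k$. Consider the functions $q\,\partial^iF$,
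where $0\le i<R/2$ and $q$ runs through the monomials of $P_k(e/2)$ of degree
$<n/2$ in $u_1$. They lie in $V_k(e,R)$ and vanish on $B^k$. We claim that
they are linearly independent over $K$.

By Lemma \ref{l.formal}(c) with $Q=1$, there are at least $n/2$ divisors
$T+u_1=\theta$ along which each of the first $R/2$ differentiations lowers
the order of $F$ by exactly one. In a relation $\sum_iq_i\partial^iF=0$, the
last nonzero $q_i$ must therefore vanish along all these divisors. This is
impossible, as $\deg_{u_1}q_i<n/2$. Thus the kernel has dimension at least
$(R/2)(n/2)(e/2)^{k-1}$, which contradicts Step 3 for large $p$.
\end{proof}

\section{Values of polynomials on sumsets}\label{s.3}
We now show that a polynomial with few distinct roots, most of which have
remote multiplicity, cannot be constant on a large sumset. Its degree is
allowed to be much larger than $p$.

\begin{theorem}\label{t.poly}
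Let $p$ be sufficiently large in terms of $\epsilon$. Let $M\in\Fb[x]$ have
degree $m$, let $\Theta$ be a set of $n\ge 1$ roots of $M$, and let
\[w(x)=\prod_{\theta\in\Theta}(x-\theta)^{c_\theta},\qquad 0\le c_\theta<p.\]
Assume that all but at most $8p^{-1/4}n$ of the exponents $c_\theta$ are
remote. If $A,B\subseteq\F_p$ satisfy \eqref{e.AB}, then $w$ is not constant
on $\{c\in A+B\mid M(c)\neq0\}$.
\end{theorem}

\begin{proof}
The set in question is nonempty and $w$ does not vanish on it. Suppose that
$w$ takes the constant value $\kappa$ there. We use the notation of
Section~\ref{s.2} with $v=\kappa/w$. As $n\le m$, the conditions
\eqref{e.hyp} hold. Put
\[k=\lceil 2/(3\epsilon)\rceil,\qquad e=\lceil np^{1/3}\rceil,\qquad
J=\lceil 2kp^{2/3-\epsilon}\rceil,\]
so that $N_k=p^{2/3-\epsilon}$ and $J=O(N_k)$. Write $y=y_k$.

We first show that evaluation on $B^k$ is injective on $P_k(e)+V_k(e,J)$.
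Let $Q\in P_k(e)$ and $F\in V_k(e,J)$ agree on $B^k$. If $F=0$, then $Q=0$
because $e\le\#B$. If $Q=0$, then $F=0$ by Lemma \ref{l.key}. Suppose that
both are nonzero. The function $Q\,\partial F-F\,\partial Q$ lies in
$V_k(2e,J+1)$ and vanishes on $B^k$, so it is zero by Lemma \ref{l.key}. Thus
$\partial(F/Q)=0$, and the order of $F/Q$ along every divisor $T+u_1=\theta$
is divisible by $p$. This contradicts Lemma \ref{l.formal}(c).

Let $g=\prod_{j=1}^kM(T+u_j)$, which is a multiple of $f_k$. By what we have
just proved, evaluation on $B^k$ is injective on
\[W=(g^J/y)\bigl(P_k(e)+V_k(e,J)\bigr).\]
Note that $1/y$ is a polynomial, of degree at most $knp$ in $T$. By Lemma
\ref{l.formal}, $W$ has a basis consisting of $e^k$ polynomials of degree at
most $kmJ+knp$ in $T$ and $O(e^kp^{1/3})$ polynomials of degree at most $kmJ$
in $T$.

For $a\in A$, consider the polynomial
\[\Phi_a=\frac{g^J}{y}\Bigl(1-\sum_{0\le r<J}\frac{(a-T)^r}{r!}\,
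\partial^ry\Bigr).\]
We have $P_k(e)\Phi_a\subseteq W$. Since some $c_\theta$ is remote, $w$ is a
nonconstant polynomial, so that
\[\Phi_a(a,u)=g(a,u)^J\bigl(y(a,u)^{-1}-1\bigr)\neq0.\]
Let $z\in B^k$. If $g(a,z)\neq0$, then $y(a,z)=1$ by our assumption on $w$,
and $(T-a)^J$ divides $\Phi_a(T,z)$ by \eqref{e.Taylor}. The same holds if
$g(a,z)=0$, since $g^J/y$ is divisible by $g^J$ and the term of index $r$ is
divisible by $(T-a)^rg^{J-r}$. Lemma \ref{l.det} therefore gives
\[\#A\le\frac{knp}{J}+O(mp^{1/3})
\le\tfrac12mp^{1/3+\epsilon}+O(mp^{1/3}).\]
For large $p$ this contradicts \eqref{e.AB}.
\end{proof}

\section{Generators of the unit group}\label{s.4}
To apply Theorem \ref{t.poly} to a character of $G_M$, we expand the
exponents defining it in base $p$. The following lemma shows that most digits
become remote after passing to a suitable power.

\begin{lemma}\label{l.digits}
Let $M\in\F_p[x]$ be monic and let $\chi\colon G_M\to\Fb^\times$ be a
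homomorphism of prime order $\ell\neq p$. There exist an integer $t$, a set
$\Theta$ of $n\ge1$ roots of $M$, and integers $0\le c_\theta<p$, all but at
most $8p^{-1/4}n$ of which are remote, such that
\[\chi(g)^t=\prod_{\theta\in\Theta}g(\theta)^{c_\theta}
\qquad\text{for all }g\in G_M.\]
\end{lemma}

\begin{proof}
Let $M_0$ be the product of the distinct monic irreducible factors of $M$.
The kernel of the surjection $G_M\to G_{M_0}$ is a $p$-group, so $\chi$
factors through $G_{M_0}\simeq\prod_i\F_p(\theta_i)^\times$, where $\theta_i$
is a root of the $i$-th factor. Let $d_i$ be the degree of $\theta_i$.
Keeping only the factors on which $\chi$ is nontrivial, we can write
\[\chi(g)=\prod_ig(\theta_i)^{(p^{d_i}-1)a_i/\ell},\qquad
\ell\mid p^{d_i}-1,\quad 0<a_i<\ell.\]
The $d_i$ digits of $(p^{d_i}-1)a_i/\ell$ in base $p$ form a period of the
expansion of $a_i/\ell$. They are therefore the numbers
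$\lfloor p\{p^ja_i/\ell\}\rfloor$, $0\le j<d_i$, where $\{\cdot\}$ denotes
the fractional part. Let $\Theta$ be the set of conjugates of the retained
$\theta_i$. Since $g(\theta)^p=g(\theta^p)$, there are integers $a_\theta$
prime to $\ell$ such that, for all $0<t<\ell$,
\[\chi(g)^t=\prod_{\theta\in\Theta}
g(\theta)^{\lfloor p\{ta_\theta/\ell\}\rfloor}.\]
If the exponent at $\theta$ is not remote, then $ta_\theta/\ell$ is within
$2p^{-1/4}$ of an integer. For each $\theta$, this happens for at most
$4p^{-1/4}\ell\le8p^{-1/4}(\ell-1)$ values of $t$. The lemma follows by
averaging over $t$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.1} and \ref{t.2}]
Theorem \ref{t.1} is the case of Theorem \ref{t.2} in which $M$ is the
minimal polynomial of $\theta$ and $A=B=\F_p$. To prove Theorem \ref{t.2},
let $S=\{c\in A+B\mid M(c)\neq0\}$. By \eqref{e.AB}, we have $m<p$ and, for
large $p$, $\#S>m$. Suppose that a nontrivial character
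$\chi\colon G_M\to\C^\times$ is constant on $L_M(S)$. Replacing $\chi$ by a
power, we may assume that its order is a prime $\ell$.

Assume first $\ell\neq p$. We identify the groups of $\ell$-th roots of unity
in $\C$ and in $\Fb$, and apply Lemma \ref{l.digits}. With
$w=\prod_{\theta\in\Theta}(x-\theta)^{c_\theta}$, we have
$\chi(x-c)^t=\pm w(c)$ for $c\in S$, the sign being independent of $c$. Thus
$w$ is constant on $S$, contrary to Theorem \ref{t.poly}.

Now assume $\ell=p$. Let $M_0$ be as in the proof of Lemma \ref{l.digits},
and put $M_1=M/M_0$ and $d=\deg M_1$. Since $M_1$ divides both $M$ and $M'$,
the logarithmic derivative defines a homomorphism
\[G_M\to\F_p[x]/(M_1),\qquad g\mapsto g'/g.\]
The Sylow $p$-subgroup of $G_M$ consists of the classes $g\equiv1\pmod{M_0}$
and has order $p^d$. For such a class, $M_1\mid g'$ implies $M\mid g-1$,
because all roots of $M$ have multiplicity $<p$. Hence the Sylow subgroup
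maps isomorphically onto $\F_p[x]/(M_1)$, and $\chi$ is induced by a
nontrivial additive character of this ring. Choose distinct elements
$c_0,\dots,c_d\in S$. The additive character is trivial on the $\F_p$-span of
\[\frac1{x-c_i}-\frac1{x-c_0}=\frac{c_i-c_0}{x-c_0}\cdot\frac1{x-c_i},
\qquad 1\le i\le d.\]
These $d$ elements are linearly independent modulo $M_1$, since a nontrivial
linear combination of the $1/(x-c_i)$, $1\le i\le d$, has a nonzero numerator
of degree $<d$. They therefore span $\F_p[x]/(M_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.1}]
For $g,g'\in\theta+\F_p$, the first graph contains the walk
$\alpha,\ g'/\alpha,\ \alpha g/g'$. The quotients $g/g'$ generate
$\F_{p^m}^\times$ by Theorem \ref{t.1}, so this graph is connected. The
second graph is the Cayley digraph of a finite group with respect to a
generating set, hence is strongly connected.
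\end{proof}

\begin{proof}[Proof of Corollary \ref{c.2}]
For the first assertion, take $A=B=\F_p$ in Theorem \ref{t.2}. For the
second, let $h=\lceil mp^{1/3+\epsilon}\rceil$. Then $\#I\ge2h-1$, so $I$
contains $A+B$ for two sets $A$ and $B$ of $h$ consecutive residues.
\end{proof}

\begin{remark}
We have not determined the optimal exponent. The range in Corollary
\ref{c.2} cannot be extended beyond $O(p/\ln p)$, by a standard pigeonhole
argument. Let $p\ge5$ and $d=\lceil p\ln2/\ln p\rceil+2$. There are at least
$p^d/(2d)>2^p$ monic irreducible polynomials of degree $d$ over $\F_p$. Two
of them therefore have values with the same Legendre symbol at every point of
$\F_p$. If $M$ is their product, the Jacobi symbol modulo $M$ is nontrivial
and equals $1$ on $L_M(\F_p)$. It remains open whether the exponent $2/3$ in
Theorem \ref{t.1} and Corollary \ref{c.2} can be replaced by $1$.
\end{remark}

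\end{document}
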